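\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tate}{\widehat{H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Dynamical convexity of Reeb pseudo-rotations]
{On the dynamical convexity of Reeb pseudo-rotations via generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}ineli, Ginzburg and G\"urel conjectured that a non-degenerate Reeb flow
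with finitely many simple closed orbits on a star-shaped hypersurface of
$\R^{2n}$ is dynamically convex. We prove this unless the flow has exactly as
many good orbits of index $n-1$ as of index $n+1$. In particular, the
conjecture holds if a single index $j\geq n-2$ is missing. It also holds if
one orbit is elliptic and definite, with no assumption on the others. The
known cases of the $n$-or-$\infty$ conjecture thus extend well beyond
dynamically convex flows.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma\subset\R^{2n}$, $n\geq2$, be a smooth compact hypersurface that
meets each ray from the origin once and transversally. The form
$\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$ restricts to a contact form on $\Sigma$.
We study the closed orbits of its Reeb flow, which are the iterates $y^k$ of
the simple closed orbits $y$. Throughout the paper the flow is
\emph{non-degenerate}: $1$ is never an eigenvalue of the linearized return map
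of $y^k$. We write $\mu$ for the Conley--Zehnder index. A simple orbit $y$ is
\emph{alternating} if $\mu(y^2)-\mu(y)$ is odd. The even iterates of
alternating orbits are \emph{bad}, and all other closed orbits are \emph{good}.
The flow is \emph{dynamically convex} if every closed orbit has index at least
$n+1$, and it is a \emph{pseudo-rotation} if it has finitely many simple closed
orbits. An irrational ellipsoid has both properties, and has $n$ simple closed
orbits.

The $n$-or-$\infty$ conjecture predicts that every pseudo-rotation has exactly
$n$ simple closed orbits. The lower bound was proved by Long--Zhu \cite{LZ02}
for convex hypersurfaces. It is now known under mild index conditions
\cite{GK16,DLLW22,FZ26}. For $n\geq3$, the upper bounds are recent and
require dynamical convexity. Under this assumption,
\c{C}ineli--Ginzburg--G\"urel proved that a pseudo-rotation has exactly $n$
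non-alternating simple orbits \cite[Theorem~A]{CGG24}. It has at most
$\max(0,n-3)$ alternating ones \cite[Theorem~A]{CGG26b}, and none if
$\Sigma=-\Sigma$ \cite[Theorem~B]{CGG24}. In \cite{CGG26a} they state the
\emph{dynamical convexity conjecture}: every non-degenerate pseudo-rotation is
dynamically convex. As a first step, they exclude orbits of negative mean
index \cite[Theorem~B]{CGG26a}.

Let $N_j$ be the number of good closed orbits of index $j$. We call a simple
orbit \emph{definite} if it is elliptic and its rotation numbers
$\theta_1,\dots,\theta_{n-1}$ (see \eqref{eq:index}) have the following
property: for every $\varepsilon>0$ there is $k\geq1$ such that all the
fractional parts $\{k\theta_i\}$ are less than $\varepsilon$. This holds if
$1,\theta_1,\dots,\theta_{n-1}$ are rationally independent. It also holds in
many resonant cases, for instance if the $\theta_i$ are all equal.

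\begin{thm}\label{thm:main}
For a non-degenerate Reeb pseudo-rotation on a star-shaped hypersurface of
$\R^{2n}$, the following are equivalent:
\begin{enumerate}[(i)]
\item the flow is dynamically convex;
\item $N_j=0$ for at least one integer $j\geq n-2$;
\item $N_{n-1}\neq N_{n+1}$;
\item at least one simple closed orbit is definite.
\end{enumerate}
\end{thm}

This falls short of the full conjecture, since we do not exclude the equality
$N_{n-1}=N_{n+1}$. It does allow one to replace dynamical convexity, which
forbids every index up to $n$, by a condition on one index or on one orbit.

\begin{cor}\label{cor:HZ}
Suppose that a non-degenerate Reeb flow on $\Sigma$ satisfies (ii), (iii) or
(iv). Then either it has infinitely many simple closed orbits, or it has
exactly $n$ non-alternating and at most $\max(0,n-3)$ alternating ones. If
$n=3$ or $\Sigma=-\Sigma$, it has exactly $n$ or infinitely many simple closed
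orbits.
\end{cor}

\begin{cor}\label{cor:forcing}
Suppose that a non-degenerate Reeb flow on $\Sigma$ satisfies (ii), (iii) or
(iv). If some closed orbit has index at most $n$, or is isolated as an
invariant set (for instance hyperbolic), then there are infinitely many simple
closed orbits. In particular, every non-degenerate flow whose lowest index is
$n-1$ or $n$ has infinitely many simple closed orbits.
\end{cor}

The main implication is (iv)$\Rightarrow$(i). We use generating functions to
define vector spaces $X_t$ over $\F_p$, which play the role of filtered
symplectic homology for $t>0$ and also make sense for $t<0$. As in
\cite{CGG24}, which builds on Shelukhin's work \cite{She22}, the goal is to
show that $\dim X_t=1$, and the Smith inequality reduces this to a relatively
dense set of times. In \cite{CGG24} those times are handled by an index count
that relies on dynamical convexity. We use a product
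$X_s\otimes X_t\to X_{s+t}$ instead.

A definite orbit yields classes of the highest possible degree whose products
do not vanish. Classes of this kind appear in \cite{GH09,Cin18}. We prove that
they are invertible. The key step is a descent theorem: if the rank of
multiplication by these classes is locally constant near the time $pt$, in the
sense of almost periodicity, then the same holds near $t$. The rank is locally
constant where it is maximal. Dividing repeatedly by $p$ brings us to a small
positive time, where $X_t$ is spanned by the unit.

\subsection*{Organization of the paper}
Section~\ref{se:index} recalls the iteration theory of the index.
Section~\ref{se:gf} defines the spaces $X_t$, and Section~\ref{se:product}
defines their product. Section~\ref{se:smith} contains what we need from Smith
theory. Theorem~\ref{thm:main} and its corollaries are deduced from the descent
theorem in Section~\ref{se:proof}. The descent theorem is proved in
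Section~\ref{se:descent}.

\section{Conley--Zehnder index}\label{se:index}

From now on, except in the proofs of the corollaries, the flow is a
non-degenerate pseudo-rotation.

\subsection{Iteration formula}

Let $y$ be a simple orbit, of period $a_y$. There are integers $r_y$ and
$0\leq h_y\leq n-1$, and irrational rotation numbers $\theta_{y,i}\in(0,1)$,
such that
\begin{equation}\label{eq:index}
\mu(y^k)=kr_y+\sum_{i=1}^{h_y}\bigl(2\lfloor k\theta_{y,i}\rfloor+1\bigr)
=\rho_y\,ka_y+\sum_{i=1}^{h_y}\bigl(1-2\{k\theta_{y,i}\}\bigr),
\end{equation}
where $\rho_y:=(r_y+2\sum_i\theta_{y,i})/a_y$; see \cite{Lon02} or
\cite[Section~2.1]{CGG26b}. The orbit is alternating if and only if $r_y$ is
odd. It is elliptic if and only if $h_y=n-1$, and then $r_y$ is even.

We also use backward iterates $y^k$, $k<0$, which are not counted in $N_j$.
Formula \eqref{eq:index} still holds for them, so $\mu(y^{-k})=-\mu(y^k)$. We
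call $y^{-k}$ good if $y^k$ is good. The \emph{action} of $y^k$ is $ka_y$, and
\begin{equation}\label{eq:mean}
|\mu(y^k)-\rho_y\,ka_y|<n-1 .
\end{equation}
A real number is \emph{regular} if it is not in $\bigcup_ya_y\Z$. We put
$a_{\min}:=\min_ya_y$.

\subsection{Recurrence}\label{se:recurrence}

What follows is a form of the common index jump of Long--Zhu \cite{LZ02}. Let
$\nu\in\R^M$ be the vector whose coordinates are all the numbers $1/(2a_y)$
and $\theta_{y,i}/a_y$. We denote the corresponding coordinates of
$\xi\in\R^M$ by $\xi_y$ and $\xi_{y,i}$. Let $V\subset\R^M$ be the Lie algebra
of the closure of $\R\nu$ in $\R^M/\Z^M$. The linear forms
\[
\lambda_{y,i}(\xi):=\xi_{y,i}-2\theta_{y,i}\xi_y
\]
vanish on $\nu$. When $T\nu$ is close to $\Z^M$, let $\xi(T)\in V$ be the small
vector congruent to it. For every non-empty open subset of $V$ near $0$, the
times $T$ with $\xi(T)$ in that subset are relatively dense in $\R$. The
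numbers
\[
l_y(T):=T/a_y-2\xi_y(T),\qquad
d_y(T):=\rho_y\,l_y(T)a_y-2\sum_i\lambda_{y,i}(\xi(T))
\]
are even integers, and $l_y\theta_{y,i}\equiv\lambda_{y,i}(\xi(T))$ modulo $1$.
The quantities $\xi$, $l_y$ and $d_y$ are additive in $T$ as long as $\xi$
stays small. Since $d_y=\rho_yT+O(|\xi(T)|)$, the integer $d_y$ depends on $y$
only through $\rho_y$. If $k\neq0$ lies in a fixed bounded range, $\xi(T)$ is
small and $|T|$ is large, then \eqref{eq:index} gives
\begin{equation}\label{eq:recurrence}
\mu(y^{l_y+k})=d_y+\mu(y^k),\qquad
\mu(y^{l_y})=d_y+\sum_i\sgn\lambda_{y,i}(\xi(T)).
\end{equation}

Let $\Gamma_y$ be the closure of $\Z a_y\nu$ in the torus and let $V_y$ be its
Lie algebra. Then $V=V_y\oplus\R\nu$, and $\xi_y=0$ on $V_y$. We say that $y$
is \emph{top} at $\xi\in V$ if $h_y=n-1$ and $\lambda_{y,i}(\xi)>0$ for all $i$.

\begin{lem}\label{lem:definite}
A simple orbit is definite if and only if it is top at some $\xi\in V$.
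\end{lem}

\begin{proof}
An elliptic orbit $y$ is definite if and only if the Lie algebra of the closure
of $\Z(\theta_{y,i})_i$ in $\R^{n-1}/\Z^{n-1}$ meets the open positive orthant.
This closure is the image of $\Gamma_y$ under a coordinate projection. Its Lie
algebra is therefore the image of $V_y$ under $(\lambda_{y,i})_i$, which is
also the image of $V$.
\end{proof}

\section{Generating functions}\label{se:gf}

Homology is singular homology with coefficients in $\F_p$, for an odd prime $p$.

\subsection{Words}

Identify $\R^{2n}$ with $\C^n$, with real scalar product $\la\cdot,\cdot\ra$.
Let $H$ be the positively $2$-homogeneous function with $\Sigma=\{H=1\}$. The
flow $\varphi_t$ of the Lipschitz vector field $i\nabla H$ is the homogeneous
extension of the Reeb flow. Fix $\tau>0$ such that
$z\mapsto w=(z+\varphi_tz)/2$ is a bi-Lipschitz homeomorphism for
$|t|\leq2\tau$. For these $t$ there is a $2$-homogeneous $C^{1,1}$ function
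$f_t$, smooth away from $0$, such that $f_0=0$ and
\begin{equation}\label{eq:HJ}
\nabla f_t(w)=i(\varphi_tz-z),\qquad\partial_tf_t(w)=-H(z).
\end{equation}

A \emph{word} is a tuple $\sigma=(t_1,\dots,t_m)$ of odd length, whose letters
satisfy $|t_k|<2\tau$ and whose \emph{duration} $t(\sigma):=\sum t_k$ satisfies
$|t(\sigma)|<m\tau$. The words of given length and duration form a convex set.
If $m\geq3$, this set contains a word in which any prescribed letter is $0$. Up
to sign, we use the generating function of \cite[Proposition~5.1]{All20a}:
\[
F_\sigma(v):=\sum_{k\in\Z/m}f_{t_k}(w_k)+\tfrac12\la iv_k,v_{k+1}\ra,\qquad
w_k:=\frac{v_k+v_{k+1}}2,\qquad v\in(\C^n)^m .
\]
Define $z_k$ and $z_k':=\varphi_{t_k}z_k$ by $w_k=(z_k+z_k')/2$. Then
\begin{equation}\label{eq:gradient}
\partial_{v_k}F_\sigma=i(z'_{k-1}-z_k).
\end{equation}
So the critical points are the discrete closed trajectories
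$v_{k+1}=\varphi_{t_k}v_k$. They all have value $0$. As $m$ is odd, the $w_k$
are linear coordinates. In these coordinates $v_1=\sum_j(-1)^{j+1}w_j$ and
\begin{equation}\label{eq:wform}
F_\sigma=\sum_kf_{t_k}(w_k)-2\sum_{j<k}(-1)^{j+k}\la iw_j,w_k\ra .
\end{equation}
We consider the cone $A_\sigma:=\{F_\sigma\leq0\}$ and the graded space
\[
X_j(\sigma):=H_{j+nm}(A_\sigma,A_\sigma\setminus0).
\]
For a one-letter word $(t)$, the cone is $\C^n$ if $t\geq0$ and $\{0\}$ if
$t<0$. So $X((t))$ is one-dimensional, in degree $n$ or $-n$ respectively. We
call the fundamental class $u\in X_n((0))$ the \emph{unit}.

\begin{lem}\label{lem:continuation}
Let $(\sigma_s)$ be a smooth path of words of constant duration. There is an
isotopy $(\Psi_s)$ of positively homogeneous homeomorphisms such that
$F_{\sigma_s}\circ\Psi_s=F_{\sigma_0}$. It sends the critical points on a given
closed orbit to the critical points on the same orbit.
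\end{lem}

\begin{proof}
Put $c_k:=\dot t_1+\dots+\dot t_{k-1}$, and let $g_k$ be the average of
$\nabla H$ over the segment $[z_k,z'_{k-1}]$. Since $\sum\dot t_k=0$ and
$H(z_k')=H(z_k)$, summation by parts gives
\[
-\partial_sF_{\sigma_s}=\sum_k\dot t_kH(z_k)
=\sum_kc_k\la g_k,z'_{k-1}-z_k\ra .
\]
By \eqref{eq:gradient}, the flow of the Lipschitz vector field $(c_k\,ig_k)_k$
has the first property. If $v$ is critical for $s=0$, then
$v_k(s)=\varphi_{t_1(s)+\dots+t_{k-1}(s)}(v_1)$ is an integral curve. This gives
the second property.
\end{proof}

We call the induced isomorphism $X(\sigma_0)\to X(\sigma_1)$ a
\emph{continuation}.

\subsection{Morse theory}\label{se:morse}

Take a path of words whose letters all have positive derivative and whose
duration does not vanish. By \eqref{eq:HJ}, $F_\sigma$ has negative derivative
along the path, away from the origin. The traces of the cones $A_\sigma$ on the
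unit sphere are therefore the sublevel sets of a function, as in \cite{The98}.
Its critical set at the level $T$ consists of one non-degenerate circle for each
closed orbit $\gamma$ of action $T$.

We use two classical facts about finite-dimensional reductions of the action
\cite{Vit87,Vit89}. The Morse index of this circle is $\mu(\gamma)+nm-1$. Its
negative bundle is orientable if and only if $\gamma$ is good: each negative
hyperbolic block contributes a M\"obius band to the even iterates. Morse--Bott
theory then gives the following. We write $\sigma^\pm$ for the word obtained by
slightly increasing or decreasing all the letters of $\sigma$.

\begin{enumerate}[(M1)]
\item Along the path, $X(\sigma)\to X(\sigma')$ is an isomorphism if all the
numbers in $(t(\sigma),t(\sigma')]$ are regular.
\item There is an exact sequence
\[
\cdots\to X_j(\sigma^-)\to X_j(\sigma)\to\bigoplus_\gamma L_j(\gamma)
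\xrightarrow{\ \partial\ }X_{j-1}(\sigma^-)\to\cdots,
\]
where $\gamma$ runs over the closed orbits of action $t(\sigma)$. If $\gamma$ is
bad, then $L(\gamma)=0$. If $\gamma$ is good, then $L(\gamma)$ has a basis
$\check\gamma,\hat\gamma$, in degrees $\mu(\gamma)$ and $\mu(\gamma)+1$.
\item Let $v\neq0$ be a critical point of $F_\sigma$ on $\gamma$. Since
$A_\sigma\setminus0$ deformation retracts into the complement of a large ball,
there is a natural map
$\ev_v:X(\sigma)\to H_*(A_\sigma,A_\sigma\setminus v)$. Its target is
one-dimensional. It factors through $L(\gamma)$ by a map that sends
$\hat\gamma$ to a generator.
\end{enumerate}
For regular $t(\sigma)$, (M1) also holds if only some of the letters increase,
as one sees by comparing both words with $\sigma^-$.

\section{Insertion product}\label{se:product}

\subsection{Definition and invariance}

The following construction is a variant of the composition morphisms of
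\cite{All20b}. Let $\sigma$ and $\delta$ be words, with coordinates $w$ and
$w'$. Let $\sigma[\delta]$ be the word obtained by inserting the block
$(\delta,0)$ in front of a chosen letter $t_k$ of $\sigma$. Define a linear
injection by
\[
\iota(w,w'):=(w_1,\dots,w_{k-1},\ w'_1,\dots,w'_{m'},v'_1,\ w_k,\dots,w_m).
\]
The inserted block has even length and its alternating sum is zero. So
\eqref{eq:wform} gives
\[
F_{\sigma[\delta]}\circ\iota(w,w')=F_\sigma(w)+F_\delta(w').
\]
Thus $\iota$ maps $A_\sigma\times A_\delta$ into $A_{\sigma[\delta]}$, and we
obtain a product
\[
X_i(\sigma)\otimes X_j(\delta)\to X_{i+j-n}(\sigma[\delta]),\qquad
b\cdot e:=\iota_*(b\times e).
\]
The maps $\iota$ are compatible with increasing the letters. Two blocks placed
side by side, or at different places, can be inserted in either order. Finally,
an insertion does not change the alternating sum of a word. Hence
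$(b\cdot e)\cdot e'=b\cdot(e\cdot e')$ when the second block is inserted in
front of a letter of $\delta$.

\begin{lem}\label{lem:unit}
If $t(\sigma)$ is regular, then $b\mapsto b\cdot u$ is an isomorphism
$X(\sigma)\to X(\sigma[(0)])$.
\end{lem}

\begin{proof}
Let $w'$ and $w'+\eta$ be the coordinates of the two new letters. By
\eqref{eq:wform}, $F_{\sigma[(0)]}=F_\sigma(w)+\la\eta,\eta'\ra$, where $\eta'$
is the sum of $2iw'$ and a linear function of $w$. So $F_{\sigma[(0)]}$ is the
stabilization of $F_\sigma$ by a non-degenerate quadratic form of signature $0$.
The map $\iota$ multiplies by the subspace $\{\eta=0\}$, which is maximal among
those where this form is non-positive. The statement is thus the invariance
under stabilization of the local homology of the isolated critical point $0$.
\end{proof}

By Lemmas~\ref{lem:continuation} and~\ref{lem:unit}, for regular $t$ the graded
space $X(\sigma)$ with $t(\sigma)=t$ is independent of $\sigma$ up to
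isomorphism. We denote it by $X_t$, and its Poincar\'e polynomial by $P_t(q)$.

\begin{lem}\label{lem:kernel}
Let $e\in X(\delta)$, and suppose that $t(\sigma)$ and $t(\sigma)+t(\delta)$
are regular. The kernel of the map $b\mapsto b\cdot e$ on $X(\sigma)$ does not
change if we replace $e$ by $e\cdot u$, replace $e$ by a continuation of $e$, or
change the place of insertion. The rank of this map depends on $\sigma$ only
through $t(\sigma)$.
\end{lem}

\begin{proof}
The claim on $e\cdot u$ follows from associativity and Lemma~\ref{lem:unit}.
Suppose that $\sigma$ and $\delta$ are deformed with constant durations. Let
$\Psi_s$, $\Psi'_s$, $\Psi''_s$ be the isotopies for $\sigma$, $\delta$,
$\sigma[\delta]$. The homotopy
$(\Psi''_s)^{-1}\circ\iota\circ(\Psi_s\times\Psi_s')$ shows that the product
commutes with continuations. This proves the claim on continuations of $e$.
Since inserting $e$ also commutes with inserting $u$, it proves the claim on
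the rank as well.

It remains to compare the insertions just before and just after a letter $t_k$.
For $m=1$ they differ by a cyclic permutation. For $m\geq3$, we may assume
$t_k=0$ after a continuation. Let $\mathbf b=(b_1,\dots,b_{m'+1})$ be the
coordinates of the block, and put $\beta:=\sum_j(-1)^{j+1}b_j$. By
\eqref{eq:wform}, the linear isomorphism
$(w_k,\mathbf b)\mapsto(\mathbf b,w_k-2\beta)$ identifies the two generating
functions. Since $\beta=0$ on the image of $\iota$, it also identifies the two
maps $\iota$.
\end{proof}

\subsection{Uniform bounds}

The next statement is the analogue of the bound on the bars of symplectic
homology \cite{GS18}; compare \cite[Theorem~C]{CGG26a}.

\begin{prop}\label{prop:bounds}
There are constants $B,C,D$, independent of $p$, such that for every regular
$t$:
\begin{enumerate}[(a)]
\item if $|t|>C$, the dimension of $X_t$ in a given degree is at most the number
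of generators $\check\gamma,\hat\gamma$ of that degree with action in $(t-C,t)$;
\item $\dim X_t\leq D$, and every degree in which $X_t\neq0$ is within $B$ of
one of the numbers $\rho_yt$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:HJ}, $f_{\tau/2}(w)\leq-\kappa|w|^2$ for some $\kappa>0$. Fix an
odd integer $m'>\max(2,4\pi/\kappa)$. Let $o=(0,\dots,0)$ and
$\delta=(\tau/2,\dots,\tau/2)$ have length $m'$. The quadratic forms $F_o$ and
$\sum|w_k|^2$ are diagonal in the Fourier modes of $v$. The space $X(o)$ is
spanned by the fundamental class of the sum $E$ of the non-positive eigenspaces
of $F_o$. On the mode $v_k=e^{2i\pi k/m'}z$, $z\neq0$, we have
\[
0<F_o\leq\pi|z|^2,\qquad\sum_k|w_k|^2\geq m'|z|^2/4 .
\]
So $A_\delta$ contains a linear subspace that strictly contains $E$, and the map
$X(o)\to X(\delta)$ vanishes.

Let $\sigma$ have regular duration slightly less than $t-t(\delta)$. By
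Lemma~\ref{lem:unit} and associativity, the product
$X(\sigma)\otimes X(o)\to X(\sigma[o])$ is onto. Hence
$X(\sigma[o])\to X(\sigma[\delta]^+)$ vanishes, and we can arrange that
$\sigma[\delta]^+$ has duration $t$. So $X_t$ embeds in the relative homology of
these two cones. Now (M1) and (M2) give (a) with $C=t(\delta)+1$. Part (b)
follows from (a) and \eqref{eq:mean} for $|t|>C$. For $|t|\leq C$ it follows
from (M1) and (M2), starting from one-letter words.
\end{proof}

\section{Smith theory}\label{se:smith}

Let $G:=\Z/p$, and let $\sigma^p$ be the concatenation of $p$ copies of
$\sigma$. The group $G$ acts on $A_{\sigma^p}$ by permuting the copies
cyclically. The fixed set is the image of the diagonal embedding
$\Delta:A_\sigma\to A_{\sigma^p}$. Our cones have compact ENR links, so the
classical results of \cite[Chapter~VII]{Bre72} apply to the pairs
$(A,A\setminus0)$.

\subsection{The Smith inequality and its equality case}

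If $t$ is regular, so is $t/p$, and the Smith inequality reads
\begin{equation}\label{eq:smith}
\dim X_{t/p}\leq\dim X_t .
\end{equation}
When equality holds and $t(\sigma^p)=t$, the natural map from $X(\sigma^p)$ to
the Borel homology of $(A_{\sigma^p},A_{\sigma^p}\setminus0)$ is injective
\cite[Theorem~VII.1.6]{Bre72}.

\begin{lem}\label{lem:lift}
Let $T=t(\sigma^p)\neq0$, and suppose that \eqref{eq:smith} is an equality for
$t$ slightly less than $T$.
\begin{enumerate}[(a)]
\item If $\gamma=y^k$ is good, has action $T$, and $p\nmid k$, then
$\hat\gamma$ is the image of a class of $X(\sigma^p)$.
\item Suppose that $p\nmid k$ for all good orbits $\gamma=y^k$ of action $T$,
and that $\dim X_{T-\varepsilon}=\dim X_{T+\varepsilon}$ for small
$\varepsilon>0$. Then, summing over these orbits,
\[
P_{T+\varepsilon}(q)-P_{T-\varepsilon}(q)=(q-q^{-1})\sum_\gamma q^{\mu(\gamma)}.
\]
\end{enumerate}
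\end{lem}

\begin{proof}
A generator of $G$ acts on the critical circle of $\gamma$ by the time shift
$ka_y/p$, so the action is free there. The Borel version of $L(\gamma)$ is
therefore the local homology of the quotient circle. The quotient map has degree
$p$, so it sends $\hat\gamma$ to $0$. Hence $\partial\hat\gamma$ vanishes in
Borel homology. By injectivity $\partial\hat\gamma=0$, which proves (a).

In (b), the equality of dimensions shows that the rank of $\partial$ is half the
dimension of $\bigoplus L(\gamma)$. By (a), its kernel is then exactly the span
of the classes $\hat\gamma$. The formula follows from (M2).
\end{proof}

We now adapt an argument of \cite{CGG24}. By Proposition~\ref{prop:bounds},
$\dim X_t+\dim X_{-t}$ attains its maximum on an open interval
$I\subset(0,\infty)$ of regular times. We call the intervals $\pm p^jI$,
$j\geq1$, \emph{saturated}. Their lengths tend to infinity. By
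\eqref{eq:smith} and maximality, $\dim X_t$ is constant on the regular times of
each saturated interval, and \eqref{eq:smith} is an equality there.

\subsection{Equivariant insertion}\label{se:tate}

Let $C(\sigma)$ be the singular chain complex of
$(A_\sigma,A_\sigma\setminus0)$. Let $c\in C(\delta)$ be a cycle of even degree,
with class $e$. Inserting $\delta$ at the same place in each copy of $\sigma$
gives a $G$-map
\[
\iota^{(p)}:A_{\sigma^p}\times(A_\delta)^p\to A_{\sigma[\delta]^p}.
\]
The shuffle product of singular chains is associative and graded commutative.
So $b\mapsto\iota^{(p)}_*(b\times c^{\times p})$ is a $G$-equivariant chain map
$C(\sigma^p)\to C(\sigma[\delta]^p)$. We call it the \emph{equivariant
insertion} of $c$. On homology it is the composite of $p$ insertions of $e$.

For a complex $Z$ of $\F_p[G]$-modules with bounded homology, let $\Tate(Z)$ be
its total Tate hypercohomology. Put $\Lambda:=\Tate(\F_p)$. The next lemma is
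a finite-dimensional counterpart of the equivariant pair-of-pants isomorphism of
\cite{Sei15,SZ21}.

\begin{lem}\label{lem:tate}
There are isomorphisms $X(\sigma)\otimes\Lambda\simeq\Tate(C(\sigma^p))$, not
preserving degrees, under which the equivariant insertion of $c$ becomes
$b\otimes\chi\mapsto(b\cdot e)\otimes\chi$.
\end{lem}

\begin{proof}
Let $Y=(A,A\setminus0)$ be one of our pairs. By the K\"unneth formula,
$b\mapsto[b^{\times p}]$ on homogeneous classes extends to an isomorphism
$H_*(Y)\otimes\Lambda\to\Tate(C_*(Y^p))$. By the localization theorem, the
inclusion of a fixed set is an isomorphism on $\Tate$. Applying this to the
diagonal $\Delta:Y\to Y^p$, we get an isomorphism
\[
\mathrm{St}:H_*(Y)\otimes\Lambda\to\Tate(C_*(Y)),\qquad
\mathrm{St}(b):=\Delta_*^{-1}[b^{\times p}].
\]
This is Steenrod's construction. It is natural in $Y$, and
$\mathrm{St}(b\times e)=\mathrm{St}(b)\times\mathrm{St}(e)$ for $e$ of even
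degree. The required isomorphism is $\mathrm{St}$ followed by the map induced by
$\Delta:A_\sigma\to A_{\sigma^p}$. Indeed,
$\iota^{(p)}\circ(\Delta\times\Delta)=\Delta\circ\iota$, so
\[
\iota^{(p)}_*\bigl(\Delta_*\mathrm{St}(b)\times[c^{\times p}]\bigr)
=\Delta_*\iota_*\bigl(\mathrm{St}(b)\times\mathrm{St}(e)\bigr)
=\Delta_*\mathrm{St}(b\cdot e).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its corollaries}\label{se:proof}

\subsection{Counting orbits}

The implication (i)$\Rightarrow$(ii) is trivial. The next two implications
follow from the proposition below, whose first assertion contains
\cite[Theorem~B]{CGG26a}.

\begin{prop}\label{prop:count}
We have $\rho_y>0$ for all $y$, so the $N_j$ are finite and vanish for
$j\leq1-n$. Moreover $N_n\geq N_{n-2}$, and $N_{j+2}=N_j$ for $j\geq n$.
Finally, there is $\xi\in V$ at which exactly $N_{n+1}-N_{n-1}$ simple orbits
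are top.
\end{prop}

\begin{proof}
Fix a large regular $R>0$. Choose $T_1$ with $\xi(T_1)$ very small and
$l_y(T_1)>R/a_y$ for all $y$. Then choose a prime $p>2\max_yl_y(T_1)$. The times
$T=T_1+pT_2$ with $p\,\xi(T_2)$ very small are relatively dense. So there are
arbitrarily large such $T$ for which $[T-R,T+R]$ lies in a saturated interval.
The orbits with action in this window are the $y^{l_y(T)+k}$ with $|k|a_y<R$.
Since $l_y(T)\equiv l_y(T_1)$ modulo $p$, none of these exponents is divisible
by $p$. Lemma~\ref{lem:lift}(b) gives
\begin{equation}\label{eq:window}
P_{T+R}(q)-P_{T-R}(q)=(q-q^{-1})\sum_\gamma q^{\mu(\gamma)},
\end{equation}
where $\gamma$ runs over the good orbits in the window.

Every exponent in \eqref{eq:window} is close to some $\rho_yT$, within a
distance independent of $T$. For $T$ large, the identity therefore splits into
one identity for each value $\rho$ taken by the $\rho_y$. Fix such a value. At
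$q=1$, the two polynomials on the left have the same value $D'\leq D$. By
Proposition~\ref{prop:bounds}, the derivative of their difference at $q=1$ is at
most $2D'(\rho R+B)$. On the right, this derivative is twice the number of good
orbits of ratio $\rho$ in the window, which tends to infinity with $R$. Since
$B$ and $D$ are independent of $p$, we get $\rho>0$. The vanishing of $N_j$ for
$j\leq1-n$ follows from \eqref{eq:mean}.

Now let $j$ lie in a given bounded range, and take $R$ large accordingly. Let
$d$ be the common value of $d_y(T)$ for $\rho_y=\rho$. The left side of
\eqref{eq:window} has no term $q^{d+j}$. So the window contains equally many
good orbits of index $d+j-1$ and of index $d+j+1$. Let $c_j$ be the number of
non-alternating $y$ with $\sum_i\sgn\lambda_{y,i}(\xi(T))=j$. We use
\eqref{eq:recurrence} and the evenness of $l_y$, and sum over $\rho$. This shows
that
\[
c_j+N_j+N_{-j}
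\]
depends only on the parity of $j$ in the given range. We have $c_j=0$ for
$j\geq n$ and $N_{-j}=0$ for $j\geq n-1$, and $c_{n-1}$ is the number of orbits
that are top at $\xi(T)$. The remaining assertions follow.
\end{proof}

Together with Lemma~\ref{lem:definite}, this proves (iii)$\Rightarrow$(iv).

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
The rational positive $S^1$-equivariant symplectic homology of a star-shaped
domain is computed by a complex generated by the good orbits. Its Betti numbers
are $\beta_j=1$ for $j=n+1,n+3,\dots$, and $\beta_j=0$ otherwise
\cite{Vit89,GK16,GuH18}. So there are integers $U_j\geq0$ with
$N_j=\beta_j+U_j+U_{j-1}$. Put $E_j:=U_{j+2}-U_j$. By
Proposition~\ref{prop:count}, $E_j=-E_{j-1}$ for $j\geq n$. As the $U_j$ are
non-negative, this forces $E_{n-1}=0$. Hence
\[
N_{n+1}-N_{n-1}=1+U_n-U_{n-2}.
\]
If (iii) fails, then $U_{n-2}\geq1$, so $N_{n-2}$ and $N_{n-1}$ are positive.
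Proposition~\ref{prop:count} then gives $N_j>0$ for all $j\geq n-2$, so (ii)
fails.
\end{proof}

\subsection{Top classes}\label{se:top}

We now assume (iv). Consider the linear forms $\lambda_{y,i}$ and
$a_y\xi_y-a_{y'}\xi_{y'}$ on $V$. They all vanish on $\nu$. By
Lemma~\ref{lem:definite}, there is a non-empty open convex cone in $V$,
invariant under translation by $\R\nu$, on which each of these forms has
constant sign (possibly $0$) and some orbit is top. Among the orbits that are
top on this cone, let $x$ maximize $a_y\xi_y$. Put $a:=a_x$ and $\rho:=\rho_x$.
Let $\Omega$ be the intersection of the cone with $V_x$. It is a non-empty open
convex cone of $V_x$ that does not contain $0$.

For an integer $K$, write $\xi_K:=\xi(Ka)$ and $d_K:=d_x(Ka)$ when these are
defined. For small $\eta>0$, put
\[
S_\eta:=\{K\in\Z\ |\ |\xi_K|<\eta\},\qquad
S_\eta^+:=\{K\in S_\eta\ |\ \xi_K\in\Omega\}.
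\]
For $K\in S_\eta$ we have $\xi_K\in V_x$ and $l_x(Ka)=K$. For $K\in S^+_\eta$,
the orbit $x^K$ is good and has index $d_K+n-1$. The set $S^+_\eta$ contains
integers of both signs, and its smallest absolute value tends to infinity as
$\eta\to0$.

From now on, $p$ is an odd prime that does not divide the number of components
of $\Gamma_x$. Then $p\Gamma_x=\Gamma_x$, so the translation by $pa\nu$ is
minimal on $\Gamma_x$. This gives:
\begin{enumerate}
\item[(D)] for every non-empty open set $U\subset V_x$ near $0$, the integers
$K$ in a given class modulo $p$ with $\xi_K\in U$ are relatively dense in $\Z$.
\end{enumerate}

\begin{lem}\label{lem:gap}
There is $\eta_0>0$ with the following property. Let $K\in S^+_{\eta_0}$, and
let $\gamma$ be a closed orbit of action $s\in[Ka-C-1,Ka+1/(2\rho)]$ such that
$|\mu(\gamma)-d_K-n|\leq1$. Then $\mu(\gamma)=d_K+n-1$ and $s\geq Ka$.
\end{lem}

\begin{proof}
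Write $\gamma=y^l$ and $\rho Ka=d_K+\varepsilon$, where
$\varepsilon=2\sum_i\lambda_{x,i}(\xi_K)$ is small and positive. Since $|K|$ is
large, \eqref{eq:mean} forces $\rho_y=\rho$. Then
$\mu(\gamma)<\rho s+n-1<d_K+n$, which is the first claim. Suppose that
$s\leq Ka$. By \eqref{eq:index},
\[
(n-1-h_y)+2\sum_i\{l\theta_{y,i}\}+\rho(Ka-s)=\varepsilon ,
\]
and every term on the left is non-negative. So $h_y=n-1$ and $l=l_y(Ka)$, and
$y$ is top at $\xi_K$. By the choice of $x$, at $\xi_K$ we have
$a_y\xi_y\leq a\xi_x=0$. Hence $s=Ka-2a_y\xi_y\geq Ka$.
\end{proof}

Let $K\in S^+_{\eta_0}$, and let $\delta$ be a word of duration $Ka$. By
Lemma~\ref{lem:gap} and Proposition~\ref{prop:bounds}(a), $X(\delta^-)$ vanishes
in degree $n+d_K$. So $X_{n+d_K}(\delta)$ embeds in
$\bigoplus L_{n+d_K}(\gamma)$. By the same lemma, this sum is spanned by classes
$\hat\gamma$.

A \emph{top class of weight $K$} is a class $e\in X_{n+d_K}(\delta)$, for some
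such $\delta$, whose image is a non-zero multiple of $\widehat{x^K}$. By (M3),
this means that $\ev_v(e)\neq0$ at the critical points $v$ on $x$, and
$\ev_v(e)=0$ at all other non-zero critical points. For a given word, a top
class is unique up to a scalar. A continuation of a top class is a top class.
Top classes are represented by cycles of even degree, since $d_K$ is even and
words have odd length.

\begin{lem}\label{lem:topproduct}
Let $e,e'$ be top classes of weights $K,K'$, with $K+K'\in S^+_{\eta_0}$. Then
$e\cdot e'$ is a top class of weight $K+K'$. The classes $e\cdot u$ and
$u\cdot e$ are top classes of weight $K$.
\end{lem}

\begin{proof}
We treat $e\cdot e'$; the proof with $u$ is the same. The degree is correct
because $d_{K+K'}=d_K+d_{K'}$. Let $v''\neq0$ be a critical point of
$F_{\delta[\delta']}$. If $v''\notin\iota(A_\delta\times A_{\delta'})$, then
$\ev_{v''}(e\cdot e')=0$. If $v''=\iota(v,v')$, then $v$ and $v'$ are critical
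points on the same orbit as $v''$, and
\[
\ev_{v''}(e\cdot e')=\iota_*\bigl(\ev_v(e)\times\ev_{v'}(e')\bigr).
\]
This vanishes if the orbit is not $x$.

Now take critical points $v,v'$ on $x$ with $v_1'=v_k$, where $k$ is the place
of insertion. Then $v''=\iota(v,v')$ is critical. By the Morse--Bott lemma, the
local homologies at $v$ and $v'$ are generated by smooth discs
$W\subset A_\delta$ and $W'\subset A_{\delta'}$. Near $v''$ there are
coordinates $(\zeta_+,\zeta_-,\zeta_0)$ in which
$F_{\delta[\delta']}=|\zeta_+|^2-|\zeta_-|^2$. The projection to
$(\zeta_-,\zeta_0)$ is an isomorphism on the local homology of
$A_{\delta[\delta']}$ at $v''$. The function is non-positive on the disc
$\iota(W\times W')$, so the projection is injective on its tangent space at
$v''$. By the equality of degrees, this disc has the same dimension as the space
of the $(\zeta_-,\zeta_0)$. The projection is thus a local diffeomorphism on it,
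and $\ev_{v''}(e\cdot e')\neq0$.
\end{proof}

\begin{lem}\label{lem:topexists}
There is a top class of every weight $K\in S^+_{\eta_0}$.
\end{lem}

\begin{proof}
By (D), for $j$ large we can write $K=K_1+K_2$, where $\xi_{K_1}$ and
$\xi_{K_2}$ are close to $\xi_K/2$, $p\nmid K_1K_2$, $K_1a\in p^jI$ and
$K_2a\in-p^jI$. Lemma~\ref{lem:lift}(a) provides top classes of weights $K_1$
and $K_2$. We take their product.
\end{proof}

Let $\mathcal T$ be the set of real numbers outside the $\Q$-span of the periods
$a_y$. Its elements are regular. It is invariant under translation by $a\Z$ and
under multiplication by non-zero rationals. For $t\in\mathcal T$ and
$K\in S^+_{\eta_0}$, put
\[
\rk(t,K):=\text{rank of }\ X(\sigma)\to X(\sigma[\delta]),\quad
b\mapsto b\cdot e,
\]
where $t(\sigma)=t$ and $e\in X(\delta)$ is a top class of weight $K$. Two top
classes of the same weight become proportional after insertions of $u$ and a
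continuation. So, by Lemma~\ref{lem:kernel}, $\rk(t,K)$ is independent of all
choices.

When several top classes are inserted in succession, the same lemma lets us nest
the insertions without changing the kernel of the composite. Associativity and
Lemma~\ref{lem:topproduct} then give:
\begin{enumerate}
\item[(R)] successive insertions into $\sigma$ of top classes of weights
$K_1,\dots,K_j$, at any places, have a composite of rank
$\rk(t,K_1+\dots+K_j)$, provided the partial sums lie in $S^+_{\eta_0}$.
\end{enumerate}

We call $t\in\mathcal T$ \emph{steady} if there is $\eta\in(0,\eta_0]$ such that
$\rk(t+Ja,K)$ is independent of $J\in S_\eta$ and $K\in S^+_\eta$. The following
descent theorem is proved in Section~\ref{se:descent}.

\begin{thm}\label{thm:descent}
Let $t\in\mathcal T$. If $pt$ is steady, then $t$ is steady.
\end{thm}

\subsection{Inverting the top classes}

\begin{lem}\label{lem:steady}
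There is a positive steady time.
\end{lem}

\begin{proof}
The ranks are at most $D$, so we can choose $(t,K)$ with $\rk(t,K)$ maximal. By
(D), there is $K_1$ with $\xi_{K_1}$ close to $\xi_K/2$ and $t_1:=t+K_1a>0$. Let
$J\in S_\eta$ and $L\in S^+_\eta$, with $\eta$ small. Then
\[
K=(K_1+J)+L+(K-K_1-J-L)
\]
is a decomposition into three elements of $S^+_{\eta_0}$. By (R), a map of rank
$\rk(t,K)$ factors through a map of rank $\rk(t_1+Ja,L)$. By maximality these
ranks are equal. So $t_1$ is steady.
\end{proof}

\begin{prop}\label{prop:one}
We have $\dim X_t=1$ for every regular $t>0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:steady} and Theorem~\ref{thm:descent}, there is a steady time
$t_0$ with
\[
0<t_0<\min\bigl(\tau,\ a_{\min}/3,\ 1/(2\rho)\bigr).
\]
Let $\eta$ be small, and let $e\in X(\delta)$ be a top class of weight
$K\in S^+_\eta$.

We first check that $\rk(t_0,K)=1$. Since $A_{(t_0)}=A_{(0)}$, the product of
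the generator of $X((t_0))$ with $e$ is the image of the non-zero class
$u\cdot e$ under $X((0)[\delta])\to X((t_0)[\delta])$. By Lemma~\ref{lem:gap},
no generator of degree $n+d_K+1$ has action in $(Ka,Ka+1/(2\rho)]$. So this map
is injective in degree $n+d_K$, and the rank is $1$.

As $t_0$ is steady, $\rk(t_0-Ka,K)=1$ as well. So there are a word $\zeta$ of
duration $t_0-Ka$ and a class $g\in X(\zeta)$ such that $g\cdot e$ generates the
one-dimensional space $X(\zeta[\delta])\simeq X_{t_0}$.

Let $\sigma$ have duration $Ka+t_0$. For $\eta$ small we have
$|l_y(Ka)a_y-Ka|<t_0$ for all $y$, so every number in $[Ka+t_0,Ka+2t_0]$ is
regular. By Lemma~\ref{lem:unit} and (M1), multiplication by the generator of
$X((t_0))$ is injective on $X(\sigma)$. By Lemma~\ref{lem:kernel}, so is
multiplication by $g\cdot e$. But $b\cdot(g\cdot e)=(b\cdot g)\cdot e$, so this
map factors through $X(\sigma[\zeta])\simeq X_{2t_0}$, which is
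one-dimensional. We have proved
\begin{equation}\label{eq:one}
\dim X_{Ka+t_0}\leq1\qquad\text{for all }K\in S^+_\eta .
\end{equation}

Suppose that $\dim X_t\geq2$ on an open interval $I'\subset(0,\infty)$ of
regular times. By \eqref{eq:smith}, the same holds at the regular times of
$p^jI'$ for all $j$. This contradicts \eqref{eq:one} and (D). Hence
$\dim X_t\leq1$ for all regular $t>0$. By (M2), $\dim X_t$ is odd, so it equals
$1$.
\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(i)]
Fix $T_0>0$, and take $p$ as above with $p>T_0/a_{\min}$. By
Proposition~\ref{prop:one} and (M2), each positive action is that of at most one
good orbit. Lemma~\ref{lem:lift}(b) applies at every action in $(0,T_0]$. It
shows that $P_t$ changes from $q^{\mu(\gamma)-1}$ to $q^{\mu(\gamma)+1}$ when
$t$ crosses the action of a good orbit $\gamma$, and is otherwise constant. We
have $P_t=q^n$ for small $t>0$, and $T_0$ is arbitrary. So the good orbits,
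listed by increasing positive action, have indices $n+1,n+3,\dots$.

In particular $\mu(y)\geq n+1$ for every simple orbit $y$. By \eqref{eq:index},
\[
\mu(y^{k+1})-\mu(y^k)\geq r_y=\mu(y)-h_y\geq2\qquad\text{for }k\geq1.
\]
So the flow is dynamically convex. This completes the proof of
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:HZ}]
If the flow is a pseudo-rotation, it is dynamically convex by
Theorem~\ref{thm:main}. We then apply \cite[Theorems~A and~B]{CGG24} and
\cite[Theorem~A]{CGG26b}, as stated in the introduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forcing}]
If the flow is a pseudo-rotation, it is dynamically convex, so it has no orbit
of index at most $n$. By \cite[Theorem~B]{CGGM23}, no closed orbit of a
non-degenerate dynamically convex pseudo-rotation is isolated as an invariant
set. Finally, if the lowest index is $n-1$ or $n$, then $N_{n-2}=0$, so (ii)
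holds.
\end{proof}

\section{The descent theorem}\label{se:descent}

We first recall how Tate cohomology reacts to maps that vanish on homology. Let
$Z$ be a complex of $\F_p[G]$-modules with bounded homology. Let
$Z_{\geq j}\subset Z$ be the canonical truncation that keeps the homology in
degrees at least $j$. The \emph{level} of a non-zero class of $\Tate(Z)$ is the
largest $j$ such that the class comes from $\Tate(Z_{\geq j})$.

\begin{lem}\label{lem:level}
If a class of $\Tate(Z)$ has level $j$, then $H_j(Z)\neq0$. If an equivariant
chain map $Z\to Z'$ of degree $0$ vanishes on homology, then the image of this
class is zero or has level at least $j+1$.
\end{lem}

\begin{proof}
Both claims follow from the natural exact sequence
\[
\Tate(Z_{\geq j+1})\to\Tate(Z_{\geq j})\to\Tate(H_j(Z)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Suppose that $\rk(pt+Ja,K)=r$ for all $J\in S_\eta$ and $K\in S^+_\eta$. Put
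$\eta':=\eta/(10p)$. Fix $J\in S_{\eta'}$ and $K,L\in S^+_{\eta'}$, and put
$s:=t+Ja$. We will prove that
\begin{equation}\label{eq:goal}
\rk(s,L)\leq\rk(s,K),\qquad\rk(s+Ka,L)\leq\rk(s+La,K).
\end{equation}

\emph{Step 1: an equivariant ladder.}
Let $k\geq4$, and let $0=J_0,J_1,\dots,J_{2k+1}=L$ be integers such that
$\xi_{J_j}$ is very close to $\frac j{2k+1}\xi_L$. Then $J_j\in S_{\eta'}$ and
$J_j-J_{j-1}\in S^+_{\eta'}$. We will specify $k$ and the $J_j$ in Step~3.

Choose a word $\sigma_0$ of duration $s$. Let $\sigma_j$ be obtained from
$\sigma_{j-1}$ by inserting, at the front, the word of a top class of weight
$J_j-J_{j-1}$. Fix a top class of weight $K$. Let $\sigma'_j$ be obtained from
$\sigma_j$ by inserting its word just before the letters of $\sigma_0$. Choose
cycles representing these top classes. Their equivariant insertions form a
strictly commutative diagram
\begin{equation}\label{eq:ladder}
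\begin{array}{ccccccc}
C(\sigma_0^p)&\xrightarrow{\ \beta_1\ }&C(\sigma_1^p)&\xrightarrow{\ \beta_2\ }
&\cdots&\longrightarrow&C(\sigma_{2k+1}^p)\\[2pt]
\big\downarrow{\scriptstyle\alpha_0}&&\big\downarrow{\scriptstyle\alpha_1}
&&&&\big\downarrow{\scriptstyle\alpha_{2k+1}}\\[2pt]
C(\sigma_0'^{\,p})&\xrightarrow{\ \beta'_1\ }&C(\sigma_1'^{\,p})
&\xrightarrow{\ \beta'_2\ }&\cdots&\longrightarrow&C(\sigma_{2k+1}'^{\,p}).
\end{array}
\end{equation}
Grade the complexes as the spaces $X$. In column $j$, lower the degrees further
by $p\,d_{J_j}$ in the first row and by $p\,(d_{J_j}+d_K)$ in the second. All the
maps then have degree $0$. Let $Z_j$ be the mapping cone of $\alpha_j$. The
diagram gives equivariant chain maps $Z_j\to Z_{j+1}$.

\emph{Step 2: the map $Z_j\to Z_{j+2}$ vanishes on homology.}
By (R) and the choice of $\eta'$, each arrow of \eqref{eq:ladder} has rank $r$
on homology. So does the composite
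$\beta'_{j+1}\alpha_j=\alpha_{j+1}\beta_{j+1}$. On homology we therefore have
\[
\ker\alpha_j=\ker(\beta'_{j+1}\alpha_j)=\ker\beta_{j+1},\qquad
\im\beta'_{j+1}=\im(\beta'_{j+1}\alpha_j)\subset\im\alpha_{j+1}.
\]
So the induced maps on the kernels and on the cokernels of the $\alpha_j$
vanish. Since $H_*(Z_j)$ is an extension of the kernel by the cokernel, the
claim follows.

\emph{Step 3: the map $\Tate(Z_0)\to\Tate(Z_{2k+1})$ vanishes for a suitable
choice of the $J_j$.}
The difference $d_{J_j}-\rho J_ja$ is bounded. By
Proposition~\ref{prop:bounds}(b), every degree in which $H_*(Z_j)\neq0$ is
within $B'$ of one of the numbers
\begin{equation}\label{eq:windows}
(\rho_y-\rho)\,pJ_ja .
\end{equation}
Here $B'$ depends on $p$, $s$ and $K$, but not on $k$ or the $J_j$. Take
$k>2B'+3$. By (D), each of $J_1,\dots,J_{2k}$ can be chosen positive and as
large as we like, independently of the others. We take them all positive, with
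$J_4$ much larger than $J_2$, and $J_{2k-2}$ much larger than $J_{2k}$.

Suppose that a class of $\Tate(Z_0)$ has non-zero image in $\Tate(Z_{2k})$. For
$1\leq i\leq k$, let $\ell_i$ be the level of its image in $\Tate(Z_{2i})$. By
Step~2 and Lemma~\ref{lem:level}, the integers $\ell_i$ are strictly increasing,
and $\ell_i$ is within $B'$ of a number \eqref{eq:windows} with $j=2i$.

Since $J_4$ is much larger than $J_2$, the inequality $\ell_2>\ell_1$ prevents
$\ell_2$ from being attached to an orbit with $\rho_y<\rho$. So
$\ell_2\geq-B'$, and
\[
\ell_{k-1}\geq-B'+k-3>B'.
\]
Hence $\ell_{k-1}$ is attached to an orbit with $\rho_y>\rho$. Since $J_{2k-2}$
is much larger than $J_{2k}$, it follows that $\ell_{k-1}$ exceeds every degree
of $H_*(Z_{2k})$. This contradicts $\ell_k>\ell_{k-1}$.

\emph{Step 4: conclusion.}
Apply $\Tate$ to \eqref{eq:ladder}. Let $\beta$ and $\beta'$ be the composites
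along the two rows. By Step~3 and the long exact sequences of the cones,
\[
\ker\alpha_0\subset\ker\beta,\qquad\im\beta'\subset\im\alpha_{2k+1}.
\]
By Lemma~\ref{lem:tate}, this diagram is the tensor product of $\Lambda$ with
the diagram of ordinary insertions between the spaces $X(\sigma_j)$ and
$X(\sigma'_j)$. So the same inclusions hold in the latter diagram. There, by
(R), the maps $\alpha_0$, $\beta$, $\beta'$ and $\alpha_{2k+1}$ have ranks
$\rk(s,K)$, $\rk(s,L)$, $\rk(s+Ka,L)$ and $\rk(s+La,K)$. This proves
\eqref{eq:goal}.

Exchanging $K$ and $L$ shows that both inequalities in \eqref{eq:goal} are
equalities. By the first one, for $J\in S_{\eta'}$ the number
$r(J):=\rk(t+Ja,K)$ is independent of $K\in S^+_{\eta'}$. Fix
$K_0\in S^+_{\eta'/2}$. If $\xi_{J'}$ is small enough, then
$K_0+J'\in S^+_{\eta'}$. The second equality, applied with $J=-K_0$, $K=K_0$ and
$L=K_0+J'$, gives $r(0)=r(J')$. Thus $t$ is steady.
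\end{proof}

\end{document}
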